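# The Fine-Grained Complexity of Synthesis from Probabilistic Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** In controlflow synthesis, copies of library components must be wired into a finite system that meets a specification. Chatterjee, Doyen and Vardi proved that the problem is EXPTIME-complete when the components are probabilistic and a deterministic parity automaton has to accept with probability 1. Their bounds on the running time and on the size of the system are exponential in the size of the library. We remove this dependence and prove matching lower bounds. For an automaton with $n$ states and priorities up to $d$, every realizable instance has a solution with $n^{O(nd)}$ component instances, whatever the library, and $n^{\Omega(nd)}$ instances can be necessary. For a library $\mathcal L$ with $w$ exits per component, the problem is solvable in time $n^{O(n(d+w))}|\mathcal L|^{O(1)}$. Under the Exponential Time Hypothesis, neither term of the exponent can be improved. We also show that the problem is 3EXPTIME-complete for LTL specifications, and undecidable when the environment sees only the outputs of the system. The last result answers an open question on stochastic games with partial observation on both sides.

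## 1 Introduction

*Synthesis from libraries.* Large systems are usually assembled from parts that already exist. Lustig and Vardi [LV09] turned this into a synthesis problem. A component is a finite transducer with several exits, and one component is active at a time. A finite *composer* decides which component instance takes over after each exit. For deterministic components and LTL specifications, deciding whether a correct composer exists is 2EXPTIME-complete [LV09].

*Probabilistic components.* Lustig, Nain and Vardi [LNV14] allowed probabilistic transitions, which model unreliable parts. The *qualitative* problem asks for a composer that satisfies the specification with probability 1 against every environment. For a specification given by a deterministic parity word automaton (DPW), they obtained a 2EXPTIME upper bound.

*Previous results.* Chatterjee, Doyen and Vardi [CDV15] showed that the qualitative DPW problem is EXPTIME-complete and that its quantitative version is undecidable. Their algorithm builds a partial-observation stochastic game from the states of all components and of the automaton, and solves it by the method of [CDNV14]. Both the running time and the resulting composer are therefore exponential in the library. They also reduced the variant with priorities embedded in the components to perfect-information games. Its qualitative version is now covered by [CJH03] and the recent polynomial-time algorithms for parity games (see [Com26]), and we do not return to it.

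In all these works the environment sees the internal states of the system. Hiding them leads to games in which both players have partial observation. For reachability in such games, pure strategies may need non-elementary memory [CD14a]. Decidability is known in cases where the adversary is the better informed player [CD14b, CLS18]. The general case with finite-memory players is listed as open in [CDNV14, Table 1].

| Qualitative problem | Our results | Previous results |
|---|---|---|
| DPW, composer size | $n^{\Theta(nd)}$ | Exponential in $n$ and the library |
| DPW, time | $n^{O(n(d+w))}\lvert\mathcal L\rvert^{O(1)}$, optimal under ETH | Exponential in $n$ and the library |
| Fixed DPW | In NP, and NP-complete for some DPW | EXPTIME |
| Nondeterministic Büchi or universal coBüchi automata | 2EXPTIME-complete | 2EXPTIME, by determinization |
| LTL | 3EXPTIME-complete | 2EXPTIME-hard; 3EXPTIME, by determinization |
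| Environment sees only outputs | Undecidable | Open for the underlying games |

Table 1: Bounds for a DPW with $n$ states and priorities up to $d\ge2$, and a library $\mathcal L$ of width $w$.

*Our contributions.* Table 1 summarizes the results.

1. We strengthen the EXPTIME theorem of [CDV15]. The composer size is bounded independently of the library, and the library enters the exponent of the running time only through its width (Theorem 1). The size bound is optimal unconditionally. The time bound is optimal under the Exponential Time Hypothesis, ETH (Theorem 2).
2. We determine the complexity for succinct specifications (Theorem 3). For LTL, randomness in the components costs exactly one more exponential.
3. We show that the assumption of a fully informed environment cannot be dropped (Theorem 4). As a consequence, qualitative reachability with pure strategies in two-sided partial-observation stochastic games is undecidable.

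*Technical contributions.* The upper bounds rest on a certificate that mentions only the automaton states at which components are entered. Each component is checked separately, in a small Markov decision process (MDP) whose exits are fed back to its entry. The ranks behind the certificate are in the tradition of progress measures [Kla94] and of the local treatment of probability in [CJH03, CDNV14]. The new point is that the ranks of internal states can be discarded. The lower bounds adapt several earlier ideas, which we credit where they are used.

## 2 Definitions

### 2.1 Libraries and composers

We use the model of [LNV14, CDV15]. A *component* is a tuple $M=\langle\Sigma_I,\Sigma_O,Q,q_0,\delta,F,L\rangle$. Here $Q$ is a finite set of states with start state $q_0$, and $F=\{q_x: x\in D\}\subseteq Q$ is the set of exit states. The function $\delta$ maps $(Q\setminus F)\times\Sigma_I$ to probability distributions on $Q$, and $L:Q\to\Sigma_O$ gives the outputs. A *library* $\mathcal L$ is a finite set of components with common finite sets $\Sigma_I,\Sigma_O,D$. Its *width* is $w=|D|$, and $|\mathcal L|$ is the size of its encoding.

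A *composer* $C$ consists of a finite set $\mathcal M$ of instances, an initial instance $m_0$, a typing $\lambda:\mathcal M\to\mathcal L$, and a function $\Delta:\mathcal M\times D\to\mathcal M$. Its *size* is $|\mathcal M|$. The *composition* has states $(m,q)$, with $q$ a state of $\lambda(m)$, and begins in the start state of $m_0$. Inside an instance it follows the component. From $(m,q_x)$ it moves to the start state of $\Delta(m,x)$.

### 2.2 The synthesis questions

A *strategy* of the environment maps each finite sequence of states of the composition to a distribution on $\Sigma_I$. A composer is *almost-sure* for a specification if, under every strategy, the output word satisfies the specification with probability 1. *Realizability* asks whether such a composer exists, and *synthesis* asks to construct one.

A DPW over $\Sigma_O$ has a state set $P$, an initial state $p_0$, a transition function $\delta_A$, and priorities $\alpha:P\to\{0,\dots,d\}$. It accepts if the least priority seen infinitely often is even. We write $n=|P|$ and assume, without loss of generality, that $n\ge2$ and $1\le d\le n$.

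### 2.3 Basic results

In a finite MDP, an action *preserves* a set $U$ at a state if all its successors lie in $U$. A nonempty set $U$ is an *end component* if each of its states has such an action, and these actions make $U$ strongly connected. It is *bad* if its least priority is odd. We use the following known facts.

- **(F1)** All strategies in a finite MDP satisfy a parity objective with probability 1 iff no bad end component is reachable. This is decidable in polynomial time [CY95, dA97].
- **(F2)** A nondeterministic Büchi automaton with $t$ states has an equivalent DPW with $2^{O(t\log t)}$ states and $O(t)$ priorities. It can be built in time polynomial in this bound and in the alphabet [Pit07].
- **(F3)** Parity games are positionally determined. With $V$ vertices and $O(\log V)$ priorities, winning strategies can be computed in polynomial time [CJKLS17, JL17].
- **(F4)** Under ETH, satisfiability cannot be decided in time $2^{o(N)}$ for formulas with $N$ variables, at most three literals per clause, and at most three occurrences per variable. This follows from [IPZ01] by the usual duplication of variables.

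## 3 The Complexity of Realizability for DPW Specifications

We first characterize almost-sure composers by certificates. We then derive the upper bounds, and finally prove the matching lower bounds.

### 3.1 Certificates for almost-sure composers

**The product.** For a composer $C$, the MDP $G_C$ has *entry states* $(m,p)$ and *inner states* $(m,q,p)$, both of priority $\alpha(p)$. It starts in $(m_0,p_0)$. The state $(m,p)$ leads to $(m,q_0,p)$, where $q_0$ is the start state of $\lambda(m)$. At $(m,q,p)$, let $p'=\delta_A(p,L(q))$. If $q$ is not an exit, input $a$ leads to $(m,q',p')$ with probability $\delta(q,a)(q')$. If $q=q_x$, every input leads to $(\Delta(m,x),p')$. By (F1), $C$ is almost-sure iff no bad end component is reachable in $G_C$.

**Patterns.** Let $K$ be the least odd number greater than $d$. A *rank vector* is a tuple $r=(r_1,r_3,\dots,r_{K-2})$ of natural numbers. We put $\mathrm{cmp}(r,r)=K$. If $r$ and $r'$ first differ at index $c$, we put
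$$\mathrm{cmp}(r,r')=\begin{cases}c&\text{if } r'_c>r_c,\\ c+1&\text{if } r'_c<r_c.\end{cases}$$
The numbers $1,\dots,K$ are called *labels*. For odd $c$, the labels $c$ and $c+1$ have *level* $c$. The *return priority* of a label $\ell$ is $\ell$ if $\ell$ is odd, and $\ell-2$ if $\ell$ is even.

A *pattern* is a triple $(B,B',e)$, with $B,B'\subseteq P$, such that $e(p,p')=\mathrm{cmp}(r(p),r'(p'))$ for some rank vectors $r(p)$, $p\in B$, and $r'(p')$, $p'\in B'$. Sort these at most $2n$ vectors lexicographically. The order, together with the level of the comparison between consecutive vectors, determines $e$. Hence there are at most $4^n(2n)!\,K^{2n}=n^{O(n)}$ patterns, and they can be listed in time $n^{O(n)}$.

**Safe moves.** A *move from* $B$ consists of a component $M$ and a pattern $(B,B_x,e_x)$ for every $x\in D$. For $p\in B$, the *local MDP* of the move at $p$ has the following states.

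- An entry $\iota$ of priority $\alpha(p)$, which leads to $(q_0,p)$.
- Inner states $(q,p')$, which behave as in the product, except that leaving through exit $x$ with new automaton state $p''$ leads to the *return state* $[x,p'']$.
- Return states $[x,p'']$. If $p''\in B_x$, the state has the return priority of $e_x(p,p'')$ and leads to $\iota$. Otherwise it is absorbing and has priority 1.

The move is *safe* if, for every $p\in B$, no bad end component is reachable from $\iota$. By (F1), safety is decidable in polynomial time.

**Definition 1.** A *certificate* for $C$ consists of sets $B_m\subseteq P$, with $p_0\in B_{m_0}$, and patterns $(B_m,B_{\Delta(m,x)},e_{m,x})$ that satisfy two conditions.

1. For every $m$, the component $\lambda(m)$ and the patterns of $m$ form a safe move.
2. Let $\Gamma$ be the graph on the pairs $(m,p)$ with $p\in B_m$ that has an edge $(m,p)\to(\Delta(m,x),p')$ labeled $e_{m,x}(p,p')$ for all $x$ and all $p'\in B_{\Delta(m,x)}$. The least label on every cycle of $\Gamma$ is odd.

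**Lemma 1.** *Let a finite MDP have no bad end component, and let $c$ be odd. There is a function $r_c$ from states to $\mathbb N$ with the following property, for every state $s$ of priority at least $c$ and every action at $s$. If no successor has rank below $r_c(s)$, then all successors have rank $r_c(s)$, and $s$ does not have priority $c$.*

*Proof.* Give rank 0 to the states of priority less than $c$. While the set $Y$ of unranked states is nonempty, assign the next rank as follows. If some state of $Y$ has no action preserving $Y$, rank that state alone. Otherwise, rank a bottom strongly connected component (SCC) of the graph formed by the actions that preserve $Y$. This SCC is an end component with priorities at least $c$, so it contains no state of priority $c$.

Consider an action at a newly ranked state. If it can leave $Y$, it has a successor of smaller rank. Otherwise we are in the second case, and the action stays in the SCC. ∎

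**Lemma 2.** *Every almost-sure composer has a certificate.*

*Proof.* Let $B_m$ be the set of $p$ such that $(m,p)$ is reachable in $G_C$. Apply Lemma 1 to the reachable part of $G_C$, for each odd $c\le d$. This gives a rank vector $r(s)$ for every reachable state $s$. Put
$$e_{m,x}(p,p')=\mathrm{cmp}\big(r(m,p),\,r(\Delta(m,x),p')\big).$$

Take a cycle of $\Gamma$, and let $c$ be the least level on it. If $c=K$, all its labels are $K$, which is odd. Otherwise $r_c$ changes along the cycle, exactly on the edges of level $c$, and so it increases on one of them. That edge has label $c$, which is the least label. This proves condition 2.

For condition 1, fix $m$ and $p\in B_m$. Map the local MDP to $G_C$ by $\iota\mapsto(m,p)$, $(q,p')\mapsto(m,q,p')$ and $[x,p']\mapsto(\Delta(m,x),p')$. States reachable from $\iota$ have reachable images, so no absorbing return state is reachable.

Suppose that $W$ is a reachable bad end component, with least priority $c$. If $\iota\notin W$, then $W$ has only inner states and its image is a bad end component of $G_C$, which is impossible. So $\iota\in W$, and $c\le d$. Give each state of $W$ the rank $r_c$ of its image.

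A return state in $W$ has priority at least $c$, so its label is $c$ or at least $c+2$. In the first case its rank exceeds that of $\iota$. In the second case the two ranks are equal and its priority exceeds $c$.

Let $W'$ be the set of states of least rank in $W$. If a return state is in $W'$, then $\iota\in W'$ and the return state has priority greater than $c$. If any other state is in $W'$, Lemma 1 shows that its priority is not $c$ and that its $W$-preserving actions stay in $W'$. Strong connectivity gives $W'=W$. Hence $W$ has no state of priority $c$, a contradiction. ∎

**Lemma 3.** *Every composer with a certificate is almost-sure.*

*Proof.* By safety, no absorbing return state is reachable in a local MDP. Hence every reachable entry state $(m,p)$ of $G_C$ has $p\in B_m$.

Suppose that $U$ is a reachable bad end component of $G_C$, with least priority $c_0$. If $U$ has no entry state, it lies inside one instance and is reached from a reachable entry state of that instance. It is then a reachable bad end component of a local MDP, contrary to safety.

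Otherwise, for each entry state $s\in U$, follow the $U$-preserving actions from $s$ up to the next entry states. Keep the edge $s\to t$ of $\Gamma$ for exit $x$ whenever $t$ is reached through $x$ in this way. The kept edges form a strongly connected graph $\Gamma_U$ on the entry states of $U$. The inner states visited from $s$, together with $\iota$ and the return states of the kept edges leaving $s$, form an end component $W_s$ of the local MDP at $s$. Its states other than return states have priorities at least $c_0$. Let $c$ be the least level of an edge of $\Gamma_U$.

If $c>c_0$, all return priorities of kept edges exceed $c_0$. Some $W_s$ contains a state of priority $c_0$, and this $W_s$ is bad.

If $c\le c_0$, delete from $\Gamma_U$ the edges labeled $c$, and let $Z$ be a bottom SCC of what remains. No edge starting in $Z$ has label $c+1$, since it would lie on a cycle with least label $c+1$. Some edge of $\Gamma_U$ starting in $Z$ has label $c$. Indeed, otherwise $Z$ would be closed under all edges, so it would be all of $\Gamma_U$, and no edge would have level $c$. Let $s$ be the source of such an edge. The edges leaving $s$ have label $c$ or at least $c+2$. So $W_s$ has least priority $c$ and is bad.

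Both cases contradict safety. ∎

### 3.2 Upper bounds

**The upper-bound reduction.** Consider an infinite word of patterns $(B_0,B_1,e_0)(B_1,B_2,e_1)\cdots$. A *thread* is a sequence $p_ip_{i+1}\cdots$ with $p_j\in B_j$, starting at any position $i$. The word is *good* if, for every thread, the least label occurring infinitely often among the $e_j(p_j,p_{j+1})$ is odd.

A nondeterministic Büchi automaton with $O(nd)$ states recognizes the words that are not good. It guesses a thread and an even label, and checks that this label recurs and that eventually no smaller label occurs. By (F2) and complementation, the good words are recognized by a DPW $E$ with $n^{O(nd)}$ states and $O(nd)$ priorities.

We define a perfect-information parity game. Its positions are pairs $(B,\sigma)$, where $B\subseteq P$ and $\sigma$ is a state of $E$. Player 1 chooses a safe move from $B$, and loses if there is none. Player 2 chooses an exit $x$. The next position is $(B_x,\sigma')$, where $\sigma'$ is the successor of $\sigma$ on the letter $(B,B_x,e_x)$. The priorities are those of $E$. A position is *initial* if $p_0\in B$ and $\sigma$ is the initial state of $E$.

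**Correctness of reduction.** An almost-sure composer has a certificate by Lemma 2. Let player 1 follow it, starting with $B_{m_0}$. Every thread is then an infinite path in $\Gamma$. The least label recurring on this path is the least label of some cycle, and is therefore odd. So player 1 wins.

Conversely, suppose player 1 wins from an initial position, and fix a positional winning strategy. The positions reachable under it are the instances of a composer. The chosen moves supply its typing, transitions and patterns, and they satisfy condition 1. If $\Gamma$ had a cycle with even least label, player 2 could reach the corresponding cycle of positions and repeat it. This would produce a word that is not good. So condition 2 holds too, and the composer is almost-sure by Lemma 3.

There are $2^n n^{O(nd)}$ positions, each with at most $|\mathcal L|\,n^{O(nw)}$ moves. After padding the game to at least $2^{nd}$ vertices, (F3) applies. For a fixed DPW, one can instead guess a composer with a bounded number of instances and verify it by (F1). This proves the following result.

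**Theorem 1 (Upper bounds).** *Consider a library $\mathcal L$ of width $w$ and a DPW with $n$ states and priorities up to $d$.*

1. *If an almost-sure composer exists, then one of size $n^{O(nd)}$ exists.*
2. *Realizability and synthesis can be solved in time $n^{O(n(d+w))}|\mathcal L|^{O(1)}$.*
3. *For every fixed DPW, realizability is in NP.*

### 3.3 Lower bounds

**Tables.** All four constructions use the following format. Fix a finite set $Y$ of *hidden states*, with an initial element, and a bound $d$. A *table* gives, for each $y\in Y$, a nonempty set of options. An option is a distribution on triples $(c,x,y')$, made of a priority $c\le d$, an exit $x$, and a new hidden state $y'$.

In each turn the composer picks a table, and the environment, which knows $y$, picks an option. A triple is drawn, and the composer learns only $x$. The composer wins if the least priority drawn infinitely often is even. Entries that we leave unspecified lead to an absorbing hidden state $\mathsf{fail}$ of priority 1.

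The next lemma uses a device from the undecidability proof of [CDV15]: the environment names the hidden state, and the automaton checks it.

**Lemma 4.** *Tables can be translated in polynomial time into components so that a composer wins with probability 1 against every environment iff it is almost-sure for a certain DPW. This DPW depends only on $Y$, its initial element, and $d$. It has $|Y|+d+3$ states and priorities up to $d$. Deterministic tables give deterministic components.*

*Proof.* In its start state the component reads a hidden state $y$ and an option for $y$, and draws $(c,x,y')$. It then outputs the letters $y$, $c$, $y'$ and takes exit $x$. Start and exit states output a dummy letter, which the DPW ignores.

The DPW stores the current hidden state. If the letter $y$ differs from it, the DPW enters an accepting sink. Otherwise it enters an auxiliary state, then a state of priority $c$, and then stores $y'$. The storing states and the auxiliary state have priority $d$. Naming a wrong state cannot help the environment, and the remaining plays are those of the table game. ∎

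**Composer size.** This construction builds on index appearance records and the factorial memory bound for Streett games [BLV96, DJW97]. Fix $k\ge2$ and $h\ge1$, and let $d=2h$ and $D=\{\mathsf{go},\mathsf{stop}\}$.

The hidden states are $\mathsf{init}$, $\mathsf{fail}$, $z_1,\dots,z_h$, and the pairs $(i,b)$ with $1\le i\le k$ and $b\in\{0,1\}$. At $\mathsf{init}$, the environment may act as in $z_1$ or as in any $(i,0)$. Apart from this, its only choice is the exit. For $1\le j\le h$, $1\le i\le k$ and $f\in\{0,1\}$, the table $M_{j,i,f}$ *offers* $i$ in block $j$, and closes the block if $f=1$. It acts as follows.

- The state $z_{j'}$ fails if $j'\ne j$. Otherwise the priority is $2h$. The next state is $z_1$ after $\mathsf{stop}$, and $z_{j+f}$ after $\mathsf{go}$, where $z_{h+1}=z_1$.
- At $(i',b)$, let $b'=b+1$ if $i'=i$, and $b'=b$ otherwise. The state fails if $b'=2$, or if $f=1$ and $b'=0$. If it does not fail:
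  - After $\mathsf{go}$, the priority is $2h$. The next state is $(i',b')$ if $f=0$, and $(i',0)$ if $f=1$.
  - After $\mathsf{stop}$, the next state is $(i',0)$. The priority is $2j-2$ if $i'=i$, is $2j-1$ if $b'=0$, and is $2j$ otherwise.

To avoid $\mathsf{fail}$, a composer must proceed in rounds. While the exits are $\mathsf{go}$, it spells a *schedule* $(\pi_1,\dots,\pi_h)$ of permutations of $\{1,\dots,k\}$, one per block. A new round starts after $\mathsf{stop}$ or after block $h$. The instance at which a round starts determines its schedule. We order the positions $(j,t)$ of a schedule lexicographically.

Consider the composer that, after a stop at $(j,t)$, moves $\pi_j(t)$ to the end of $\pi_j$. The states $z_j$ see only priority $2h$. If there are finitely many stops, the same eventually holds for every item. Otherwise let $(j,t)$ be the least position with infinitely many stops. Eventually the first $t-1$ items of $\pi_j$ stay fixed, and their least recurring priority is $2j$. Any other item advances in $\pi_j$ at each stop at $(j,t)$ until it is itself stopped at. So it is stopped at infinitely often in block $j$, and its least recurring priority is $2j-2$. Hence this composer is almost-sure.

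Now suppose that some schedule $(\tau_1,\dots,\tau_h)$ is never used by a given almost-sure composer. In each round, let the environment stop at the first position where the current schedule differs from it. Let $(j,t)$ be the least position with infinitely many stops, and let $i=\tau_j(t)$. At a stop at $(j,t)$, item $i$ has not yet been offered in block $j$ and gets priority $2j-1$. At a stop at a later position it gets priority at least $2j$. The environment thus wins by acting as $(i,0)$ at the start, a contradiction.

Every almost-sure composer therefore has size at least $(k!)^h$, while the DPW has $2k+3h+5$ states. Given large $n$ and $2\le d\le n$, take $h=\min(\lfloor d/2\rfloor,\lfloor n/6\rfloor)$ and $k=\lfloor(n-3h-5)/2\rfloor$. This gives the bound $n^{\Omega(nd)}$.

**Time: the number of priorities.** We extend the reduction of [CPPST24] for Rabin games from one linear order to many. Take a formula as in (F4). Let $k$ be the least power of two with $k^2\log_2k\ge N$, and let $Z=\{a_0,\dots,a_k,y_1,\dots,y_k\}$.

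We write a CNF formula $\Psi$ about $k$ linear orders $<_1,\dots,<_k$ on $Z$. Unit clauses impose $a_0<_j\dots<_ja_k$ and $a_0<_jy_i<_ja_k$. The pair $(j,i)$ then has a value $v$, defined by $a_v<_jy_i<_ja_{v+1}$, which encodes $\log_2k$ Boolean variables. The statement that this value is not $v$ is $y_i<_ja_v\vee a_{v+1}<_jy_i$. For every original clause, we forbid each combination of at most three values that falsifies it. The formula $\Psi$ has polynomial size and at most six literals per clause. It is satisfiable iff the original formula is.

There is one table for each clause of $\Psi$. At the start the environment chooses a hidden state $z\in Z$, which never changes. In each turn it chooses a literal $u<_jv$ of the clause, and the exit is the position of this literal. The priority is $2j-1$ if $z=u$, is $2j-2$ if $z=v$, and is $2k$ otherwise.

Suppose $\Psi$ is satisfiable, and let the environment always choose true literals. Let $j$ be the least index of a literal chosen infinitely often, and let $u$ be the $<_j$-least left side of such a literal of index $j$. For $z=u$, the least recurring priority is $2j-1$. The sequence of literals does not depend on $z$, so the environment can choose $z=u$ in advance and win.

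Suppose $\Psi$ is unsatisfiable. Consider the perfect-information game in which the players alternately choose clauses and literals. The environment wants some $z$ to have an odd least recurring priority. This is a Rabin objective, so if the environment wins, it wins positionally [Kla94]. A positional strategy selects one literal in each clause. By unsatisfiability, the selected literals of some index $j$ contain a cycle. Repeating the clauses of that cycle gives least recurring priority $2j-2$ to its elements and $2k$ to the others. Hence the environment loses, and its opponent has a finite-memory winning strategy [BL69]. This strategy is an almost-sure composer.

Here $w=6$, $n=O(k)$, $d=2k$ and $N=\Theta(k^2\log k)$. An algorithm with running time $n^{o(nd)}|\mathcal L|^{O(1)}$ would contradict (F4).

**Time: the width.** Take again a formula as in (F4), with $N$ large. For odd $k$, put
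$$J=\lfloor k/4\rfloor,\qquad b=\lfloor\log_2k\rfloor,\qquad g=\lfloor J(b-2)/10\rfloor .$$
Choose the least odd $k$ with $kg\ge N$, so that $N=\Theta(k^2\log k)$. Split the variables into $k$ *rows* of size at most $g$. The rows will be the exits.

Color the clauses with $1,\dots,J$ so that each row has at most $b$ variable occurrences in each color. A greedy coloring works. A row blocks a color only if it already has at least $b-2$ occurrences in it, so three rows block at most $9g/(b-2)<J$ colors. For a row $x$, an assignment $a$ to it, and a color $j$, let $v_{x,a}(j)\in\mathbb Z_k$ encode in binary the values of those variables of $x$ that occur in color $j$.

Choose sets $S_{x,a}(1)\subset\dots\subset S_{x,a}(J)\subseteq\mathbb Z_k$ such that $S_{x,a}(j)$ has size $2j$ and sum $v_{x,a}(j)$. This can be done step by step. Each residue is the sum of $(k-1)/2$ disjoint pairs, and fewer elements than that have been used.

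A *guess* for a clause of color $j$ gives, for each row $x$ that meets the clause, a set $S_x\subseteq\mathbb Z_k$ of size $2j$. The sums of these sets must encode values that falsify the clause.

The hidden states are $u_j$ and $u'_j$ for $0\le j\le J$, a state $c_x$ for each row, the elements of $\mathbb Z_k$, and $\mathsf{fail}$. The initial state is $u_J$. There are two kinds of tables.

- The table $Q$ has three kinds of options at $u_j$.
  - *Wait:* take any exit and move to $u'_j$, with priority 2.
  - *Check:* take any exit $x$ and move to $c_x$, with priority 2.
  - *Try* a guess for a clause of color at most $j$. A pair $(x,p)$, with $x$ meeting the clause and $p\notin S_x$, is drawn uniformly. The exit is $x$, the new state is $p$, and the priority is 1.
- The table $R_{x,a}$ uses a fixed exit and priority 2. It sends $u'_j$ to $u_j$ and $c_x$ to $u_0$. It sends $p\in\mathbb Z_k$ to $u_{j-1}$ for the least $j$ with $p\in S_{x,a}(j)$, and to $u_J$ if there is no such $j$.

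Suppose the composer answers each exit $x$ of $Q$ with $R_{x,a_x}$. A try for a clause of color $j$ can lead below $u_j$ iff $S_{x,a_x}(j)\not\subseteq S_x$ for some $x$. Since the sizes agree, this happens iff the guess differs from the true sets.

If the formula is satisfiable, let the composer always use one satisfying assignment. Every guess is then wrong, so each try lowers the index of $u_j$ with probability at least $1/(3k)$. Waiting and checking never raise it. After $J$ consecutive successful tries the state is $u_0$, where no try is possible. So almost surely there are finitely many tries, and the composer wins.

If the formula is unsatisfiable, consider a composer that avoids $\mathsf{fail}$. Because of the wait and check options, it alternates between $Q$ and a table $R_{x,a}$ that matches the exit $x$. Each instance of $Q$ therefore determines an assignment. Choose an instance $m$ of $Q$ in a reachable bottom SCC of the graph of rounds, and a clause, of color $j$, falsified by its assignment. By waiting, the environment steers the composer to $m$. There it tries the true sets, which leads to a state $u_{j'}$ with $j'\ge j$. It can repeat this forever, and it wins.

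Here $d=2$, $w=k$, $n=O(k)$, and the library is built in time $2^{O(k\log k)}=2^{o(N)}$. An algorithm with running time $n^{o(nw)}|\mathcal L|^{O(1)}$ would contradict (F4).

**A fixed automaton.** Given a 3CNF formula, take its variables as exits. The hidden states are $\mathsf{ask}$ (initial), $\mathsf t$, $\mathsf f$, $\mathsf{win}$ and $\mathsf{fail}$. The state $\mathsf{win}$ is absorbing with priority 0, and all other priorities are 1. There are three tables.

- In $Q$, at $\mathsf{ask}$, the environment chooses a clause and one of its literals is drawn uniformly. The exit is its variable. The new state is $\mathsf t$ for a positive literal and $\mathsf f$ for a negative one.
- $T$ sends $\mathsf t$ to $\mathsf{win}$ and $\mathsf f$ to $\mathsf{ask}$, using a fixed exit.
- $F$ sends $\mathsf f$ to $\mathsf{win}$ and $\mathsf t$ to $\mathsf{ask}$, using a fixed exit.

A composer that answers the exits of $Q$ according to a satisfying assignment reaches $\mathsf{win}$ with probability at least $1/3$ in each round. Conversely, each instance of $Q$ defines an assignment, in which $x$ is true iff exit $x$ leads to $T$. If the formula is unsatisfiable, the environment always picks a falsified clause, and $\mathsf{win}$ is never reached. The DPW of Lemma 4 has nine states and does not depend on the formula.

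**Theorem 2 (Lower bounds).** *The following assertions hold.*

1. *For large $n$ and all $2\le d\le n$, some realizable instances require composers of size $n^{\Omega(nd)}$. This holds for deterministic libraries of width 2 and size polynomial in $n$.*
2. *Under ETH, realizability cannot be decided in time $n^{o(nd)}|\mathcal L|^{O(1)}$ for $w=6$, nor in time $n^{o(nw)}|\mathcal L|^{O(1)}$ for $d=2$.*
3. *For a fixed DPW with nine states, realizability is NP-complete.*

## 4 The Complexity of Realizability for LTL Specifications

An LTL formula has an equivalent DPW of doubly exponential size, by [VW94] and (F2). For nondeterministic Büchi and universal coBüchi automata, a single exponential suffices. This gives 3EXPTIME and 2EXPTIME upper bounds, respectively. We show that both are optimal.

**The key ideas of reduction.** The composer writes computations of an alternating machine, and labels each tape cell with an exponentially long address. The environment objects by secretly marking two cells. Only afterwards does chance choose the bit at which their addresses are compared. Addressed encodings and repeated random checks go back to [VS85, CY95]. Combining the secret marks with the later random check gives the extra exponential.

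**The machine.** By [CKS81], some alternating machine decides a 3EXPTIME-complete language in space $2^{2^k}$, where $k$ is polynomial in the input length. We use the following normal form. In every step the universal player chooses a bit $\beta$, and then the existential player chooses a bit $\gamma$. The new content of a cell is $\mathrm{next}(\tau,\beta,\gamma)$, where the *window* $\tau$ lists the contents of the cell and its two neighbors. Every play reaches a halting configuration, which then repeats.

**The reduction.** The composer's *symbols* are the windows, address bits $a_0,a_1$, index bits $i_0,i_1$, and $\#,g_0,g_1,\dashv,?$. There is one component for each symbol $s$. It reads bits $(\mu,\beta)$, tosses a fair coin $z$, outputs $(s,\mu,\beta,z)$, and takes exit $\beta$. Its start and exit states output a dummy letter. We write formulas over the non-dummy letters. They translate to the full output with linear blow-up, by tripling $\mathsf X$ and letting $\mathsf U$ skip dummy letters.

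A *cell* is a window followed by $2^k$ blocks. Block $t$, for $t=0,\dots,2^k-1$, is an address bit followed by the $k$ index bits that spell $t$. The address bits, most significant first, form the *address* of the cell. A *row* is a nonempty sequence of cells, and a *round* has the form
$$\text{row}\;\big(\#\,g_\gamma\,\text{row}\big)^*\;\dashv\;?^k .$$
The input $\beta$ read at $\#$ is the universal move, and $g_\gamma$ is the existential reply. The $k$ coins tossed at the symbols $?$ form the *challenge*, which is a block index. We impose three requirements.

- **(R1)** The symbols form an infinite sequence of rounds.
- **(R2)** In each row, the first address is all zeros, and an address is all ones iff its cell is last. Adjacent windows overlap correctly, and the outer windows show the tape borders. The first row of each round is the initial configuration, and the last row contains an accepting state.
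- **(R3)** For consecutive cells of a row, the second address agrees with the successor of the first at the block given by the challenge.

Write $\mathsf N_\chi\psi$ for $\mathsf X(\neg\chi\,\mathsf U\,(\chi\wedge\psi))$, which says that $\psi$ holds at the next position satisfying $\chi$. Let $\mathit{cell}$ hold at windows, and define
$$\begin{aligned}
\mathit{sep}&=\mathit{cell}\vee\#\vee{\dashv}, & \mathit{ones}&=\mathsf X(\neg a_0\,\mathsf U\,\mathit{sep}),\\
\mathit{hit}&=(a_0\vee a_1)\wedge\textstyle\bigwedge_{j=1}^k(\mathsf X^ji_1\leftrightarrow\mathsf N_\dashv\mathsf X^jz), & \mathit{bit}&=\mathsf N_{\mathit{hit}}\,a_1 .
\end{aligned}$$
At a window, $\mathit{bit}$ is the challenged bit of the address.

Requirement (R1) consists of local constraints, a $k$-bit counter, and $\mathsf{GF}{\dashv}$, so it has a formula of polynomial size. The same holds for (R2), using $\mathit{ones}$, its analogue for zeros, and nested operators $\mathsf N_{\mathit{cell}}$. Requirement (R3) is
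$$\mathsf G\Big((\mathit{cell}\wedge\mathsf N_{\mathit{sep}}\mathit{cell})\to\big(\mathsf N_{\mathit{cell}}\mathit{bit}\leftrightarrow(\mathit{bit}\oplus\mathsf N_{\mathit{hit}}\mathit{ones})\big)\Big).$$

Let $\mathit{mark}=\mathit{cell}\wedge\mu$. The first two marked cells of a round form an *objection* if they lie in consecutive rows and the content of the second differs from $\mathrm{next}(\tau,\beta,\gamma)$. Here $\tau$ is the window of the first cell, and $\beta,\gamma$ are the moves between the rows. The objection is *upheld* if the two addresses agree at the challenge. With $\mathit{ev}=\mathit{mark}\vee\#\vee{\dashv}$, put
$$\begin{aligned}
\mathit{obj}&=\textstyle\bigvee_{\tau,b,\gamma}\Big(\tau\wedge\mathsf N_{\mathit{ev}}\big(\#\wedge(\beta{=}b)\wedge\mathsf Xg_\gamma\wedge\mathsf N_{\mathit{ev}}(\mathit{mark}\wedge\mathit{wrong}_{\tau,b,\gamma})\big)\Big),\\
\mathit{upheld}&=\neg(\mathit{mark}\vee{\dashv})\ \mathsf U\ \big(\mathit{mark}\wedge\mathit{obj}\wedge(\mathit{bit}\leftrightarrow\mathsf N_{\mathit{mark}}\mathit{bit})\big).
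\end{aligned}$$
The formula $\mathit{wrong}_{\tau,b,\gamma}$ lists the windows whose middle entry is not $\mathrm{next}(\tau,b,\gamma)$. The specification is
$$\varphi=(\mathrm{R1})\wedge(\mathrm{R2})\wedge(\mathrm{R3})\wedge\mathsf F({\dashv}\wedge\mathsf X^{k+1}\neg\mathit{upheld}).$$

**Correctness argument.** Suppose the machine accepts. In every round, let the composer follow a winning existential strategy and write the resulting computation. The strategy is a finite tree, so the composer is finite, and (R1)–(R3) always hold. Any objection involves two different addresses and is fixed before the challenge is drawn. Each round therefore has no upheld objection with conditional probability at least $2^{-k}$. Thus $\varphi$ holds almost surely.

Suppose the machine rejects, and that some composer is almost-sure. Its symbols depend only on the inputs $\beta$, and every challenge has positive probability. So for every sequence of inputs $\beta$, the symbols satisfy (R1), (R2), and (R3) for all challenges. Each row therefore has exactly $2^{2^k}$ correctly addressed cells.

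At the start of a round, the environment knows the current instance. It simulates the round in advance, choosing $\beta$ by a winning universal strategy as long as the rows are correct. The round ends with an accepting row. Hence some cell is not the correct successor of the cell with the same address in the preceding row. The environment replays the same inputs $\beta$ and marks these two cells, which the composer cannot notice. The objection is upheld for every challenge. Doing this in every round violates $\varphi$ surely, a contradiction.

**Automata specifications.** Use instead a machine for a 2EXPTIME-complete language, so that $2^k$ is polynomial in the input length. The correctness argument is unchanged. Requirement (R1) now has a deterministic Büchi automaton of polynomial size. Once the challenge is known, (R2), (R3) and $\mathit{upheld}$ can be evaluated on a round by a deterministic automaton of polynomial size. It stores only indices, a counter for the input, and a bounded number of windows and bits.

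Guessing the challenge at the start of each round, and confirming it at the end, gives nondeterministic Büchi automata of polynomial size for both $\varphi$ and $\neg\varphi$. The dual of the second is a universal coBüchi automaton for $\varphi$.

**Theorem 3.** *Qualitative realizability is 3EXPTIME-complete for LTL specifications. It is 2EXPTIME-complete for nondeterministic Büchi automata and for universal coBüchi automata. Each lower bound holds for a fixed library of width 2.*

## 5 Undecidability for Output-based Environments

A strategy is *output-based* if it depends only on the outputs produced so far. In this section, composers need to win only against such strategies. Different exits may carry the same output, so the environment need not see which exit is taken.

**Finite tilings.** An instance consists of a finite set $\Theta$, tiles $\theta_0,\square\in\Theta$, and relations $H,V\subseteq\Theta^2$ that contain $(\square,\square)$. A *solution* is a map $T:\mathbb N^2\to\Theta$ that has $T(0,0)=\theta_0$, respects $H$ horizontally and $V$ vertically, and equals $\square$ at all but finitely many points. The existence of a solution is undecidable. In the standard encoding, $\theta_0$ is the corner of a frame that must enclose a halting computation (see [Kar94]).

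We add a symbol $\mathsf{done}$, and add the pair $(\square,\mathsf{done})$ to $H$ and $V$. A word in $\{1,2\}^*$ describes a path from the origin, where 1 means right and 2 means up.

**The key ideas of reduction.** The composer is led along a path and names the tiles on it. The environment supplies two paths and predicts the answers on both. A hidden coin decides which path is real. If the composer's answers are inconsistent, the environment can show this with true predictions. If they are consistent, it has to lie on one path and may be caught. Comparing two runs of a strategy is the source of undecidability in distributed synthesis and in synthesis from hyperproperties [PR79, PR90, FHLST18].

**The reduction.** The exits are $1$, $2$ and $\mathsf{end}$. Each component reads one input, emits one letter, and exits. All start and exit states output the same dummy letter, which the DPW ignores. With $\theta_1,\theta_2\in\Theta\cup\{\mathsf{done}\}$, there are three kinds of inputs:

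- *steps* $(\theta_1,\theta_2,x_1,x_2)$, with $x_1,x_2\in\{1,2\}$;
- *objections* $(\theta_1,\theta_2)$;
- *audits* $(\mathsf{audit},x)$, with $x\in D$.

The components are as follows.

- $\mathit{Coin}$ draws $b\in\{1,2\}$ uniformly and takes exit $b$. On a step or an objection it emits $\mathsf{start}$.
- $M_{b,\theta}$, for $b\in\{1,2\}$ and $\theta\in\Theta\cup\{\mathsf{done}\}$, takes exit $x_b$ on a step, exit $\mathsf{end}$ on an objection, and exit $x$ on an audit. On a step or an objection, it emits $\mathsf{caught}$ if $\theta_b\ne\theta$. Otherwise it emits the input itself, together with $b$ in the case of an objection.
- On an audit, every component emits either $\mathsf{quit}$ or a *report* of its name and exit, each with probability $1/2$.

A composer is *orderly* if it starts with $\mathit{Coin}$, follows exit $b$ of $\mathit{Coin}$ by components $M_{b,\theta}$ until exit $\mathsf{end}$, and then returns to $\mathit{Coin}$.

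A *round* consists of $\mathsf{start}$, some steps, and an objection $(\theta_1,\theta_2)$. Let $u_1,u_2$ be the two paths given by its steps. The round *shows an error* in each of the following cases.

- **(E1)** $u_1$ is empty and $\theta_1\neq\theta_0$.
- **(E2)** $u_1$ is nonempty, and the first tile of the last step together with $\theta_1$ violates $H$ (if $u_1$ ends in 1) or $V$ (if it ends in 2).
- **(E3)** $\theta_1\ne\theta_2$, although $u_1$ and $u_2$ are equal or differ by one exchange of adjacent letters.
- **(E4)** Exactly one of $\theta_1,\theta_2$ is $\mathsf{done}$.

A finite automaton can detect these errors. The DPW accepts exactly when it reaches an accepting sink, and it has two modes.

If the first letter is a report, the DPW checks that the reports describe orderly behavior. It enters a rejecting sink at the first violation, and otherwise accepts at the first letter that is not a report.

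If the first letter is not a report, the DPW expects a sequence of rounds. It accepts at any letter that breaks this format, including $\mathsf{caught}$. It also accepts at a step that contains $\mathsf{done}$, and at the end of a round that shows no error.

**Correctness argument.** *First direction.* Let $T$ be a solution. Choose $N\ge1$ such that $T(i,j)=\square$ whenever $i+j\ge N-1$. Take the orderly composer that, after the path $u$ in the current round, names the tile of $T$ at the end of $u$ if $|u|<N$, and names $\mathsf{done}$ otherwise. This composer is finite. In the first mode the DPW never rejects, and almost surely it accepts.

In the second mode, a round has at most $N$ steps before it ends or the DPW accepts. Consider an input sequence $v$ made of steps without $\mathsf{done}$ followed by an objection, and suppose it shows an error. True predictions on both paths would show no error, so $v$ is caught for at least one value of $b$.

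Until the objection, and as long as nothing is caught, the outputs merely repeat the inputs and do not depend on $b$. Fix the history before the round, and let $\pi(v)$ be the probability that the strategy produces $v$ when it receives these outputs. The probability that the round ends with inputs $v$ and without acceptance is at most $\pi(v)/2$. No such $v$ is a prefix of another, so $\sum_v\pi(v)\le1$. Each round thus leads to acceptance with conditional probability at least $1/2$, and the composer is almost-sure.

*Second direction.* Suppose there is no solution. Take any composer, where we even allow infinitely many instances. If it is not orderly, some finite sequence of exits witnesses this. The environment audits along that sequence, and the DPW rejects with positive probability.

Let the composer be orderly, and suppose the environment knows the current instance at the start of a round. Let $T_b(u)$ be the symbol named after coin $b$ and path $u$. If neither $T_1$ nor $T_2$ takes the value $\mathsf{done}$, the environment moves right forever with true predictions, and the DPW never accepts.

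Otherwise, let $N$ be the least length of a path on which $\mathsf{done}$ is named. For any paths $u_1,u_2$ of equal length at most $N$, the environment can play a round along them with true predictions. Such a round is never caught and has no $\mathsf{done}$ in a step. We claim that one of these rounds shows an error. Assume that none does.

- By (E3), $T_1=T_2$ on paths of length at most $N$, and the value depends only on the endpoint.
- By (E4), all paths of length $N$ have the value $\mathsf{done}$.
- By (E1), the origin carries $\theta_0$, and so $N\ge1$.
- By (E2), $H$ and $V$ are respected, and all points with $i+j=N-1$ carry $\square$.

Putting $\square$ at all points with $i+j\ge N$ then gives a solution, a contradiction.

The environment plays a round that shows an error. The last output reveals $b$, so the environment knows all exits taken, and hence the instance at which the next round starts. Continuing in this way, it prevents acceptance surely. If the composer is finite, this strategy needs only finite memory.

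**Theorem 4.** *Qualitative realizability against output-based strategies is undecidable, even for libraries of width 3 and DPWs that express reachability.*

**Corollary 1.** *In stochastic reachability games with partial observation on both sides, the existence of a pure almost-sure winning strategy for player 1 is undecidable. The same holds for positive winning. Both statements remain true if either player, or both, must use finite memory.*

*Proof.* In each turn, player 1 chooses a component and player 2 simultaneously chooses an input. The state records the DPW state, the exit, and the emitted letter. Player 1 observes the exit, and player 2 observes the letter. Pure strategies of player 1 are exactly the composers with possibly infinitely many instances, and the argument above covers all the stated cases.

For positive winning, remove the audits, store $b$ in the state, and let player 1 choose only $\theta$. Send the game to a losing sink if the first round ends without acceptance. If a solution exists, the first direction gives winning probability at least $1/2$. If not, the second direction gives, for every pure strategy of player 1, an input sequence against which the probability is 0. For a finite-memory strategy of player 1, this sequence can be chosen ultimately periodic. ∎
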